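# Dimension Thresholds for Learning the Features of Generalized Indian Buffet Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indian buffet process (IBP) priors are used so that the data can decide which latent features exist and how many there are. We determine when the posterior succeeds, for $n$ individuals measured in $d$ dimensions with Gaussian noise. The decisive scale is $d\sim\gamma\log n$. For generalized IBP priors, including the Bernoulli, Poisson and negative binomial models, a finite number of features is learned consistently above an explicit value of $\gamma$ and not below it. Below the threshold, power-law priors produce $n^{\sigma+o(1)}$ features, with an explicit exponent. Priors of beta or gamma type pass through infinitely many phases, in the $m$th of which the excess number of features is Poisson with mean $\theta(1+\frac12+\dots+\frac1m)$. Beyond these phases the excess grows logarithmically, with a constant given by the detection boundary for sparse mixtures. For data generated by the IBP itself, where the number of features is unbounded, we find the information-theoretic thresholds for recovering that number and for recovering the whole feature matrix.

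## 1 Introduction

The aim of this paper is to find out when the posterior of a latent feature model recovers the features, and to describe what it reports when it does not. James [12] gave a unified account of the posterior of a generalized IBP when the feature matrix is observed. In most applications the matrix is hidden. One then has to ask whether a feature in a posterior sample is supported by the data or supplied by the prior, and how the answer depends on the prior.

### 1.1 The linear Gaussian IBP model

In the model of Griffiths and Ghahramani [10], one observes the $n\times d$ matrix
$$Y=A\Omega+E. \tag{1.1}$$
Here $A$ is an $n\times K$ feature matrix with an IBP prior. The rows of $\Omega$, called loadings, are independent with law $B_0=N(0,\kappa I_d)$, and $E$ has independent standard normal entries. Matrices $A$ that differ by an ordering of the columns are identified.

The closest earlier work is by Chen, Gao and Zhao [7]. For a true matrix $A^0$ with $k$ columns, they prove that $AA^T$ contracts at rate $k^4n^3/d$ in squared Frobenius norm, which tends to zero when $d\gg k^4n^3$. Their simulations show surplus features shared by few individuals. Li, Zhou, Tsui, Wei and Ji [13] reduce the requirement to $d\gg n\log^2n$ for sufficiently sparse $A^0$. Both papers allow deterministic $A^0$ and put a gamma prior on the mass parameter. We fix the mass parameter and sample the entries of $A^0$. We show that logarithmic dimension is then necessary and sufficient, and find the constants.

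For mixtures in fixed dimension, Miller and Harrison [14] proved inconsistency for the number of clusters. See [3] for the effect of a hyperprior and [2] for logarithmic growth of that number. Mixtures with $n$ fixed and $d\to\infty$ are studied in [6]. Ohn and Kim [16] prove consistency for the number of factors in a different model, where the IBP governs the sparsity of the loadings.

### 1.2 General scores and Lévy densities

We use the construction of [12], parametrized by the probability $p$ that an individual possesses a feature. The pairs $(p,\omega)$ of frequencies and loadings form a Poisson random measure with intensity $\rho(p)\,dp\,B_0(d\omega)$. Each pair receives $n$ independent scores from $G(\cdot|p)$, and the nonzero score vectors are the columns of $A$. We assume the following throughout.

**(A)** The laws $G(\cdot|p)$, $0<p<1$, have a common support in $\{0,1,2,\dots\}$ containing $1$. They have exponential tails and are locally Lipschitz in $p$ for the Hellinger distance. Also $G(0|p)=1-p$ and $G(\{2,3,\dots\}|p)\le Cp^2$.

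**(B)** The density $\rho$ is positive and continuous on $(0,1)$ and integrable near $1$. As $p\to0$, $\rho(p)\sim\theta p^{-1-\alpha}$, where $\theta>0$ and $0\le\alpha<1$.

**Remark 1.1.** After a change of variable, this covers Bernoulli scores with beta or stable-beta processes, Poisson scores with gamma or generalized gamma processes, and negative binomial scores with beta processes. The original IBP has Bernoulli scores and $\rho(p)=\theta/p$.

The *size* of a feature is its number of nonzero scores, and $K_j$ is the number of features of size $j$. Unless stated otherwise, $d/\log n\to\gamma\in(0,\infty)$.

**Definition 1.1.** A *finite truth* is given by $k\ge1$, frequencies $p^0\in(0,1)^k$, and deterministic $k\times d$ matrices $\Omega^0$ such that $\Omega^0\Omega^{0T}/d$ tends to a positive definite matrix $\Gamma$. The data are $Y=A^0\Omega^0+E^0$, with independent scores $A^0_{il}\sim G(\cdot|p^0_l)$ and standard normal noise.

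### 1.3 Outline

Let $h(u)=(u-1-\log u)/2$, and define
$$\gamma_m=\frac{m}{h(1+m\kappa)}=\frac{2m}{m\kappa-\log(1+m\kappa)},\qquad
\gamma_c=\inf_{1<u<1+\kappa}\max\Big\{\frac1{h(u)},\frac{\alpha}{h(u/(1+\kappa))}\Big\}.$$
By convexity of $h$, the sequence $\gamma_m$ decreases strictly to $2/\kappa$. If $\alpha=0$, then $\gamma_c=\gamma_1$. Define also
$$\sigma=\max_{1\le u\le1+\kappa}\min\Big\{1-\gamma h(u),\ \alpha-\gamma h\Big(\frac u{1+\kappa}\Big)\Big\}, \tag{1.2}$$
$$\zeta(r)=\begin{cases}\frac12-r,&0<r\le\frac14,\\ (1-\sqrt r)^2,&\frac14\le r\le1,\\ 0,&r\ge1,\end{cases}\qquad\qquad \zeta=\zeta(\gamma\kappa/2).$$
We have $\sigma<0$ exactly when $\gamma>\gamma_c$. If $\alpha>0$ and $\gamma<\gamma_c$, then $\sigma>0$. The function $\zeta(r)$ is a reparametrization of the detection boundary of Ingster [11] and Donoho and Jin [9].

Section 2 develops three tools. We then prove the following.

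- Under a finite truth, the posterior of $K$ is consistent for $\gamma>\gamma_c$ and inconsistent for $\gamma<\gamma_c$. In the latter case $K=n^{\sigma+o(1)}$ if $\alpha>0$. There is also a sharp threshold for recovering $A^0$ (Theorem 3.1).
- If $\alpha=0$, then $K-k$ is asymptotically Poisson with mean $\theta\sum_{j\le m}1/j$ for $\gamma_{m+1}<\gamma<\gamma_m$, and $K\sim\theta\zeta\log n$ for $\gamma<2/\kappa$ (Theorem 4.1).
- For data from the IBP itself, the threshold for learning the number of features is $\gamma_1$, and the threshold for learning the matrix is $\max(\gamma_1,8/\kappa)$. The posterior attains both, and no procedure improves on either (Theorem 5.1).

## 2 A Poisson calculus for noisy observations

### 2.1 Prior quantities and notation

Write $L=\log n$ and $\eta=n^{-1/2}$. The notations $x\lesssim y$ and $x=\tilde O(y)$ mean $|x|\le L^Cy$ for a constant $C$ and all large $n$. Orthogonal projection on $V$ is $P_V$. For $D\sim d$ and $u\neq1$, the tail of $\chi^2_D$ beyond $(u+o(1))d$, on the side away from the mean, has probability $n^{-\gamma h(u)+o(1)}$.

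The features present in the sample, each with its frequency, column and loading, form a Poisson process with a finite intensity $\nu$. In the sequential scheme of [12], the numbers of features first appearing in rows $1,\dots,n$ are independent Poisson variables with means
$$\varphi_i=\int_0^1p(1-p)^{i-1}\rho(p)\,dp .$$
By (B), $\varphi_i\asymp i^{\alpha-1}$, so $\nu$ has total mass $\Psi=\sum_{i\le n}\varphi_i=n^{\alpha+o(1)}$. Features of size $j$ have mass
$$\lambda_j=\binom nj\int_0^1 p^j(1-p)^{n-j}\rho(p)\,dp .$$
Put $\Lambda(m)=\sum_{j\le m}\lambda_j$. If $\alpha=0$, then the $\lambda_j$ are uniformly bounded, $\lambda_j\to\theta/j$, and $\Lambda(n^\beta)\sim\theta\beta L$ for $0<\beta\le1$.

A *state* $\xi$ consists of the features present together with $E$, and it determines $Y$. Let $\Pi$ be its prior law and let $w=e^\Psi\Pi$. Under $w$, the features have the measure $\sum_K\nu^{\otimes K}/K!$. Thus $w$ factorizes over disjoint sets of features, and a set of $\nu$-mass $t$ contributes a factor of total mass $e^t$.

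Let $\mathbb P$ be the joint law of the truth and one draw $\xi$ from $\Pi(\cdot|Y)$. Symbols without a superscript $0$ refer to this draw. "Whp" means with $\mathbb P$-probability tending to one. Equivalently, the posterior probability of the event tends to one in probability.

### 2.2 Passing from the prior to the posterior

Assume a finite truth. The posterior of $A$ is unchanged if $Y$ is multiplied on the right by an orthogonal matrix. We may therefore rotate $\Omega^0$ uniformly at random.

Call a feature *large* if its size exceeds $n^{2/3}$, and *small* otherwise. Let $\mathcal N(R)$ be the set of ordered $k$-tuples of large features with
$$|p-p^0|\le R\eta,\qquad\|\Omega\Omega^T-\Omega^0\Omega^{0T}\|\le R\eta .$$
Put $b=\nu^{\otimes k}(\mathcal N(1/L))/k!$. The next lemma is a form of Schwartz's argument [17]; compare [7].

**Lemma 2.1.** *We have $b\ge n^{-C}$ for some $C$, and $\nu^{\otimes k}(\mathcal N(L^{C'}))\lesssim b$ for every fixed $C'$. Uniformly over sets $B$ of states,*
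$$\mathbb P(\xi\in B)\le w(B)/b+o(1). \tag{2.1}$$

*Proof.* By Stirling's formula, the Wishart density of $\Omega\Omega^T$ is $e^{O(d)}$ at $d(\Gamma+o(1))$. Its logarithm has bounded gradient there. Together with the continuity of $\rho$, this shows that for the radii in question
$$\nu^{\otimes k}(\mathcal N(R))\sim c_n(R\eta)^{k+k(k+1)/2},\qquad c_n=e^{O(d)} .$$
The first two assertions follow.

Generate data using only a $k$-tuple drawn from the normalized measure on $\mathcal N(1/L)$. By (A), its scores can be coupled to equal $A^0$ with probability $1-o(1)$. Write $\Omega=(\Omega\Omega^T)^{1/2}U$, where $U$ is an independent uniform orthonormal frame, and use the same frame for $\Omega^0$. Then $\|\Omega-\Omega^0\|=o(\eta)$, so $\|A^0(\Omega-\Omega^0)\|_F\to0$ in probability. Hence the law $\bar P$ of these data is within $o(1)$ of the true law in total variation. The image of $w$ under $\xi\mapsto Y$ dominates $b\bar P$, so $b\int\Pi(B|y)\,\bar P(dy)\le w(B)$. ∎

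### 2.3 Customers who order new dishes

Call a row *innovating* if some feature first appears in it, and let $J$ be the number of such rows.

**Lemma 2.2.**

*(i) $\int_{\{J=j\}}e^K\,dw\le(C\Psi)^j/j!$.*

*(ii) Fix a $k$-dimensional subspace $V$. Under the prior, given $A$, the probability that $j$ specified innovating rows all satisfy $\operatorname{dist}(Y_i,V)^2\le t$ is at most $\Pr\{(1+\kappa)\chi^2_{d-k}\le t\}^j$.*

*Both statements remain true if only the small features are retained.*

*Proof.* The integral in (i) equals $\sum_{|I|=j}\prod_{i\in I}(e^{e\varphi_i}-1)$, and the $\varphi_i$ are bounded. Retaining only small features decreases the $\varphi_i$.

For (ii), reveal the rows in order, together with their noise and the loadings they contain. Given the past, an innovating row is Gaussian with covariance $cI_d$ for some $c\ge1+\kappa$. By Anderson's inequality [1], shifting a centred Gaussian cannot increase the probability of a symmetric convex set. Multiply the resulting conditional bounds. ∎

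### 2.4 Features that leave no trace

For a set $S$ of rows, the likelihood ratio of one feature with column $1_S$ against pure noise is
$$\ell_S=(1+|S|\kappa)^{-d/2}\exp\Big\{\frac{\kappa\,|\sum_{i\in S}Y_i|^2}{2(1+|S|\kappa)}\Big\}. \tag{2.2}$$
Under pure noise, the conditional mean of $\ell_S$ given the rows in $T$ is $\ell_{S\cap T}$.

Let $\tau_j$ be the total variation distance between pure noise and noise plus one feature drawn from $\nu$ conditioned on size $j$. We bound it by the truncated second moment method of sparse detection theory [11, 5].

**Lemma 2.3.** *Let $\alpha=0$. Suppose that $m$ is fixed and $\gamma<\gamma_m$, or that $m=n^\beta$ with $0<\beta<\zeta$. Then $D_m:=\sum_{j\le m}\lambda_j\tau_j\le n^{-c}$ for some $c>0$.*

*Proof.* Features of size at most $m$ with a score above one have mass at most
$$Cn\int p^2\Pr\{\mathrm{Bin}(n-1,p)<m\}\rho(p)\,dp=O(m^2/n).$$
Since $\zeta<1/2$ and $\Psi=O(L)$, it suffices to treat columns $1_S$, with $S$ uniform of size $j\le m$.

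Let $\bar\ell$ be the likelihood ratio averaged over $S$. If $0\le\tilde\ell\le\bar\ell$ has mean at least $1-\epsilon$ and second moment at most $1+\epsilon$ under pure noise, then $\mathbb E|\bar\ell-1|\le\epsilon+\sqrt{3\epsilon}$. We construct $\tilde\ell$ with $\epsilon\le n^{-c}$. For an independent copy $S'$ of $S$ we use
$$\Pr\{|S\cap S'|=i\}\le(j^2/n)^i/i!. \tag{2.3}$$

Let $m$ be fixed. If the feature is on $S$, and $T\subset S$ has size $i\ge1$, then $2\log\ell_T$ is distributed as $i\kappa\chi^2_d-d\log(1+i\kappa)$. So $\log\ell_T$ concentrates at $(\gamma/\gamma_i)iL$, and $\gamma<\gamma_i$. For small $c$, the event that $\ell_T\le n^{|T|-c}$ for all nonempty $T\subset S$ therefore fails with polynomially small probability. Restrict $\ell_S$ to this event and average over $S$. By the conditional mean property, a pair with overlap $i\ge1$ contributes at most $n^{i-c}$ to the second moment, and a disjoint pair contributes at most one. Now apply (2.3).

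Let $m=n^\beta$. Choose $r\in(\gamma\kappa/2,1)$ with $\zeta(r)>\beta$, and put $\mu=\sqrt{2rL}$. Reveal the loading $\omega$, which satisfies $|\omega|\le\mu$ except with polynomially small probability. Only the coordinates along $\omega$ now matter. Their total variation distance increases with the shift, so take the shift to be $\mu$.

Restrict the likelihood ratio for $S$ to the event that these coordinates are at most $t$ on $S$. Take $t=\infty$ if $r\le1/4$, and $t=\sqrt{2L}$ otherwise. This loses probability at most $jn^{-\zeta(r)}$. With $\Phi$ the normal distribution function, each row of $S\cap S'$ contributes a factor $e^{\mu^2}\Phi(t-2\mu)\le n^{1-2\zeta(r)}$ to the second moment. By (2.3), that moment is at most $\exp(j^2n^{-2\zeta(r)})$. ∎

We record two consequences. Suppose the features of size at most $m$ follow their prior, independently of the other features. Remove their contributions from $Y$ one at a time. This changes the joint law of $(K_j)_{j\le m}$, the other features and $Y$ by at most $D_m$ in total variation. Hence
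$$\mathbb E\,\Big\|\mathcal L\big((K_j)_{j\le m}\mid Y\big)-\bigotimes_{j\le m}\mathrm{Poisson}(\lambda_j)\Big\|_{TV}\le2D_m, \tag{2.4}$$
and the same holds if one also conditions on the other features.

Second, these features may be added to the $k$-tuple in the proof of Lemma 2.1, which multiplies $b$ by $e^{\Lambda(m)}$. For $\alpha=0$, a finite truth and any $\delta>0$, we obtain
$$\mathbb P(\xi\in B)\le\frac{w(B)}{b\,n^{\theta(\zeta-\delta)+o(1)}}+o(1). \tag{2.5}$$
When $\delta\ge\zeta$ this already follows from (2.1).

## 3 The posterior under finitely many features

This section and the next assume a finite truth. Let $V^0$ be the span of the true loadings. By (A), whp $|Y_i|\le L^2$ for all $i$.

### 3.1 Counting the features

Let $u_*$ be the maximizer in (1.2). The first term in the minimum decreases in $u$ and the second increases. So either $u_*=1+\kappa$ and $\sigma=\alpha$, or $1<u_*<1+\kappa$ and the two terms agree at $u_*$. In both cases
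$$\sigma=\alpha-\gamma h\big(u_*/(1+\kappa)\big)\le1-\gamma h(u_*). \tag{3.1}$$
In the second case, which includes $\sigma<0$, put
$$q=\Pr\{(1+\kappa)\chi^2_{d-k}\le u_*d+1\},\qquad\text{so that }\ \Psi q=n^{\sigma+o(1)} .$$

**Proposition 3.1.**

*(i) If $\sigma>0$, then for every $\epsilon>0$, whp $n^{\sigma-\epsilon}\le K\le n^{\sigma+\epsilon}$.*

*(ii) If $\sigma<0$ or $\alpha=0$, then whp $\xi$ lies in a set $\mathcal P$, determined by $A$, such that $K\le L^2$ on $\mathcal P$ and $w(\mathcal P)\le e^{CL\log L}$.*

*Proof.* The identity $w(K=j)=\Psi^j/j!$ proves (ii) for $\alpha=0$. It also proves the upper bound in (i) when $u_*=1+\kappa$.

Suppose $u_*<1+\kappa$. Set $N_0=n^{\sigma+\epsilon/4}$ if $\sigma>0$, and $N_0=0$ if $\sigma<0$. Whp at most $N_0$ rows have $|E^0_i|^2>u_*d$. The projections on $k$-dimensional subspaces have an $L^{-3}$-net of cardinality $e^{O(L\log L)}$. So whp there is a $V$ in the net such that $\operatorname{dist}(Y_i,V)^2\le u_*d+1$ for all but $N_0$ rows. By Lemma 2.2, the states with this property and $J=j$ have mass at most
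$$e^{O(L\log L)}\,\frac{(C\Psi)^j}{j!}\,2^jq^{\,j-N_0}\le e^{O(L\log L+N_0L)}\big(n^{\sigma+o(1)}/j\big)^j .$$
The sum over $j>j_0$ is $o(b)$, with $j_0=n^{\sigma+\epsilon/2}$ if $\sigma>0$, and with $j_0$ a large multiple of $\log L$ if $\sigma<0$. Thus $J\le j_0$ whp. Lemma 2.2(i) gives $\int_{\{J\le j_0\}}e^Kdw\le e^{O(j_0L)}$, so $K=O(j_0L)$ whp. This proves (ii) and the upper bound in (i).

For the lower bound, let $0<\epsilon<\sigma$ and $N_*=n\Pr\{\chi_d^2\ge u_*d\}$. By (3.1), $N_*\ge n^{\sigma+o(1)}$. The states with $K\le n^{\sigma-\epsilon}$ and fewer than $N_*/2$ rows satisfying $|E_i|^2\ge u_*d$ have mass at most
$$\exp(CLn^{\sigma-\epsilon}-N_*/8)=o(b).$$
Call a feature a *unit singleton* if it has size one and score one. Let $R$ be $Y$ minus the contributions of all other features. It differs from $E$ in at most $K$ rows. Hence, whp, either $K>n^{\sigma-\epsilon}$ or at least $N_*/4$ rows satisfy $|R_i|^2\ge u_*d$.

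As in [14], we now examine the odds of a singleton. Given $Y$ and the other features, the numbers of unit singletons in different rows are independent. The odds that row $i$ has at least one are no smaller than
$$\ell_{\{i\}}(R)\int G(1|p)(1-p)^{n-1}\rho(p)\,dp .$$
If $|R_i|^2\ge u_*d$, this is at least
$$n^{\gamma h(u_*)-\gamma h(u_*/(1+\kappa))+\alpha-1+o(1)}=n^{\sigma+o(1)}/N_* .$$
When there are $N_*/4$ such rows, $K$ dominates a binomial variable with mean $n^{\sigma+o(1)}$. Thus $K>n^{\sigma-\epsilon}$ whp. ∎

### 3.2 Locating the large features

For small $\gamma$ the rows cannot all be classified correctly. We locate the large features instead from the fact that the noiseless true rows lie on the lattice $\mathbb Z^k\Omega^0$.

**Proposition 3.2.** *Suppose $\sigma<0$ or $\alpha=0$. Whp there are exactly $k$ large features, and they can be labelled so that*
$$|p_l-p_l^0|+|\omega_l-\omega^0_l|\lesssim\eta,\qquad l=1,\dots,k .$$
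*Moreover, whp $\max_i|A_i|\lesssim1$, and the small features together occupy $\tilde O(\sqrt n)$ rows.*

*Proof.* Write $M=A\Omega$ and $M^0=A^0\Omega^0$.

*Step 1: typical states.* Whp the following hold.

(a) $\max_i|E_i|\le L^2$ and $\|E\|\le2\sqrt n$.

(b) If $\max_i|M_i|\le2L^2$, then
$$\sup_{|t|\le1}\Big|\frac1n\sum_ie^{\mathrm i\langle t,M_i\rangle}\big(e^{\mathrm i\langle t,E_i\rangle}-e^{-|t|^2/2}\big)\Big|\lesssim\eta .$$

(c) For a constant $C_1$, we have $|z\Omega|\ge L^{-C_1}|z|$ whenever $z$ is in the span of $k+1$ rows of $A$.

(d) Take at most $k+1$ features, and prescribe for each that its score is zero, one, or nonzero. The number of rows meeting the prescription is within $L^2\sqrt n$ of $n$ times the corresponding product of $G(\cdot|p)$-probabilities.

By (2.1), it suffices to show that the exceptions in $\mathcal P$ have mass $o(b)$. Given the features, (a) and (b) fail with probability at most $e^{-cL^4}$. For (b), use Hoeffding's inequality at level $L^2\eta$ on a $1/n$-net, which has $e^{O(L^2)}$ points.

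A Gaussian matrix with at most $k+1$ rows and $d$ columns has smallest singular value below $t\le1$ with probability at most $t^{d/2}$, for large $d$. To see this, consider the distance of each row from the span of the others. So given $A$, (c) fails with probability at most $n^{k+1}L^{-C_1d/2}$, which suffices for large $C_1$.

For (d), fix one nonzero entry in each column, at the cost of a factor $np$, and apply Hoeffding's inequality to the remaining rows. The violating tuples have mass at most $Cn^{k+1}e^{-L^4}$. The other features contribute at most $w(K\le L^2)=e^{O(L^3)}$.

*Step 2: comparison with the lattice.* The truth also satisfies (a) and (b) whp. Since $M+E=M^0+E^0$, we get $|M_i|\le2L^2$ and
$$\sup_{|t|\le1}\Big|\frac1n\sum_i\big(e^{\mathrm i\langle t,M_i\rangle}-e^{\mathrm i\langle t,M^0_i\rangle}\big)\Big|\lesssim\eta . \tag{3.2}$$
By (c), $|A_i|\lesssim1$. Write $M_i=x_i\Omega^0+y_i$ with $y_i\perp V^0$, and let $z_i=[x_i]$ be the nearest integer vector to $x_i$.

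If $\Omega^0t\in2\pi\mathbb Z^k$ and $|t|\le1$, then (3.2) says that the average of $1-\cos\langle t,M_i\rangle$ is $\tilde O(\eta)$. Apply this to an orthogonal basis of $(V^0)^\perp$ with lengths $L^{-2}$. Apply it also to the vectors $t_l\in V^0$ with $\Omega^0t_l=2\pi e_l$, which have length $O(d^{-1/2})$. This gives
$$\frac1n\sum_i|M_i-z_i\Omega^0|^2\lesssim\eta . \tag{3.3}$$

The function $g(x)=\prod_l(\sin\pi x_l/\pi x_l)^2$ is the characteristic function of a law on $[-2\pi,2\pi]^k$, and
$$g(x)=1_{\{[x]=0\}}+O(|x-[x]|^2).$$
Integrating (3.2) against the Fourier transform of $g(\cdot-z)$ and using (3.3), we obtain, uniformly in $z\in\mathbb Z^k$,
$$\#\{i:z_i=z\}=\#\{i:A^0_i=z\}+\tilde O(\sqrt n). \tag{3.4}$$

*Step 3: at most $k$ frequent features.* By (3.3) and (3.4), a fixed positive fraction of rows have $|M_i|\lesssim\eta^{1/2}$. By (c), these rows have $A_i=0$. By (d), every feature present has $p\le1-c$.

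Call row $i$ *regular* if $|M_i-z_i\Omega^0|\le L^{-C_2}$. All but $\tilde O(\sqrt n)$ rows are regular. Any $k+1$ regular rows of $M$ span a parallelepiped of volume $O(L^{2k-C_2})$. On the other hand, $k+1$ linearly independent integer vectors span volume at least one. If they are rows of $A$, their images span volume at least $L^{-(k+1)C_1}$ by (c). For large $C_2$, the regular rows of $A$ therefore have rank at most $k$.

Suppose $k+1$ features had $p\ge L^{C_3}\eta$, with $C_3$ large. By (d), each would be present in a regular row from which the other $k$ are absent. This contradicts the rank bound. So there are at most $k$ such features, which we call *main*. By (d) and $K\le L^2$, the others occupy $\tilde O(\sqrt n)$ rows.

*Step 4: matching.* By (3.3) and (3.4), for each $l$ at least $cn$ rows satisfy $|M_i-\omega_l^0|\lesssim\eta^{1/2}$. By (c), these rows share one score vector, which can involve only main features. Thus
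$$H\Omega_{\rm main}=\Omega^0+\tilde O(\eta^{1/2})$$
for a nonnegative integer matrix $H$ with entries $\tilde O(1)$. Hence $H$ has rank $k$. There are exactly $k$ main features, and each has $p\ge c$ because no column of $H$ vanishes. These are the large features.

By (d), each main feature is alone, with score one, in at least $cn$ rows. By (3.3) and (3.4), its loading is then within $\tilde O(\eta^{1/2})$ of $z\Omega^0$ for some row $z$ of $A^0$. So $\Omega_{\rm main}=H'\Omega^0+\tilde O(\eta^{1/2})$ for a nonnegative integer matrix $H'$, and $HH'=I$. Mutually inverse nonnegative integer matrices are permutation matrices. After relabelling, $|\omega_l-\omega_l^0|\lesssim\eta^{1/2}$.

*Step 5: rates.* In every row without a small feature, $z_i$ now equals the vector of main scores. Only $\tilde O(1)$ values of $z$ occur in (3.4). Summing over those with $z_l\ne0$ and using (d) gives $|p_l-p_l^0|\lesssim\eta$.

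Let $|t|\le1/2$ and $\Omega^0t\in2\pi\mathbb Z^k$. Consider the function
$$v=x\Omega^0+y\ \longmapsto\ g(x-e_l)\sin\langle t,v\rangle .$$
It vanishes on the true rows, and its Fourier transform is a measure of total variation at most one on the unit ball. By (3.2), its average over the $M_i$ is $\tilde O(\eta)$. By (3.3), this average is also
$$n^{-1}\#\{i:z_i=e_l\}\,\sin\langle t,\omega_l-\omega^0_l\rangle+\tilde O(\eta).$$
The argument of the sine is $o(1)$, so it is $\tilde O(\eta)$. Take for $t$ the vectors $t_1,\dots,t_k$ and an orthogonal basis of $(V^0)^\perp$ with lengths $1/2$. ∎

For a suitable $C$, let $\mathcal E$ be the set of states with exactly $k$ large features that lie, in some order, in $\mathcal N(L^C)$. Let $V$ be the span of their loadings. Under the hypothesis of Proposition 3.2, whp
$$\xi\in\mathcal E,\qquad\|P_V-P_{V^0}\|\lesssim\eta . \tag{3.5}$$
On $\mathcal E$, the measure $w$ is a product over the large features, the small features and the noise. The first factor has mass $\tilde O(b)$.

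### 3.3 The consistency threshold

Let $\Delta$ be the minimum of $(z-z')\Gamma(z-z')^T$ over distinct vectors $z,z'$ with entries in the support of $G$.

**Theorem 3.1.** *Assume a finite truth. The following statements hold in probability.*

*(i) If $\gamma>\gamma_c$, then $\Pi(K=k|Y)\to1$.*

*(ii) If $\gamma<\gamma_c$ and $\alpha>0$, then the posterior of $\log K/\log n$ concentrates at $\sigma>0$. If $\gamma<\gamma_c$ and $\alpha=0$, then $\Pi(K=k|Y)\le e^{-\theta}+o(1)$.*

*(iii) Let $\gamma>\gamma_c$. Then $\Pi(A=A^0|Y)$ tends to one if $\gamma\Delta>8$, and to zero if $\gamma\Delta<8$.*

*Proof.* (i) Here $\sigma<0$, so whp $|E^0_i|^2\le u_*d$ for all $i$. By (3.5), whp $\operatorname{dist}(Y_i,V)^2\le u_*d+1$ for all $i$. Given the large features, $V$ is fixed, and these distances depend only on the small features and the noise. By Lemma 2.2, the states in $\mathcal E$ with this property and at least one small feature have mass at most
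$$\tilde O(b)\sum_{j\ge1}\frac{(C\Psi q)^j}{j!}\le b\,n^{\sigma+o(1)}=o(b).$$

(ii) The case $\alpha>0$ is Proposition 3.1. The case $\alpha=0$ follows from Proposition 3.2 and Theorem 4.1(i) below, with $m=1$.

(iii) The set $\mathcal E\cap\{K=k\}$ has mass $\tilde O(b)$. Given the features, $\max_i|P_VE_i|^2>(2+\epsilon)L$ has probability at most $n^{-\epsilon/2+o(1)}$. So whp this event fails for the posterior draw, and its analogue fails for the truth. By Proposition 3.2,
$$(A_i-A^0_i)\Omega^0=P_{V^0}E^0_i-P_VE_i+o(1).$$
The squared norm of the right side is at most $(8+5\epsilon)L$. If $A_i\ne A_i^0$, that of the left side is at least $(\gamma\Delta-o(1))L$. So $A=A^0$ whp when $\gamma\Delta>8$.

Suppose $\gamma\Delta<8$. Whp the matrices can agree only under the labelling of Proposition 3.2, since agreement under another would force $\|E-E^0\|\ge c\sqrt{nd}$, contrary to (a). Let $z,z'$ attain $\Delta$, and put $v=(z'-z)\Omega^0$. The number of rows with $A^0_i=z$ and $\langle E^0_i,v\rangle\ge|v|^2/2$ is binomial with mean $n^{1-\gamma\Delta/8+o(1)}\to\infty$.

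Given $Y$, $K=k$, the frequencies and the loadings, the posterior weight of $A$ is proportional to
$$\prod_{i,l}G(A_{il}|p_l)\prod_ie^{-|Y_i-A_i\Omega|^2/2}.$$
Changing any one of the rows just counted from $z$ to $z'$ multiplies the weight of $A^0$ by at least a positive constant. Hence the conditional probability of $A^0$ tends to zero. ∎

**Remark 3.1.** Suppose that the true loadings are independent draws from $B_0$, as in [7, 13]. Then $K$ is learned whenever $\liminf d/L>\gamma_c$, and $A^0$ is learned whenever $\liminf d/L>\max(\gamma_c,8/\kappa)$, however fast $d$ grows. Indeed, omit the condition on $\Omega\Omega^T$ from $\mathcal N(R)$. Lemma 2.1 then holds for every $d$. The proofs of the positive statements use the posterior only through (2.1), so they can be applied to the first $\lfloor\gamma L\rfloor$ coordinates of the state, with $\Delta=\kappa$.

## 4 Details for priors of beta and gamma type

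Now let $\alpha=0$. We describe the posterior below the threshold.

### 4.1 The largest spurious feature

**Lemma 4.1.** *For every $\delta>0$, whp no small feature has size above $n^{\zeta+\delta}$.*

*Proof.* Choose $0<r<\min(\gamma\kappa/2,1)$ with $\zeta(r)<\zeta+\delta$, and put $\mu=\sqrt{2rL}$. Call a small feature *$\delta$-faint* if $|P_{V^\perp}\omega|\le\mu+1$. Given the large features, the $\delta$-faint features have $\nu$-mass at most $n^{-c(\delta)}$, where $c(\delta)>0$. We first claim that whp every small feature of size above $n^{\zeta+\delta}$ is $\delta$-faint.

Let $S_0$ be the set of rows without a small feature. Let $S_f$ be the set of rows whose only small feature is $f$. Put
$$I_S(v,t)=\#\{i\in S:\langle v,E_i\rangle\ge t\},\qquad\bar\Phi=1-\Phi .$$
As $e^\Psi\le n^C$, any property whose prior failure probability is smaller than every power of $n$ holds whp. We use three such properties.

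First, all loadings have norm at most $L^2$. Second, each small feature $f$ of size above $n^\delta$ has at least half its rows in $S_f$. This holds because the supports are independent and uniform given the sizes, and the other small features cover at most $L^2n^{2/3}$ rows. Third, for $S=S_0$ and all $S=S_f$, uniformly in unit vectors $v$ and $t\in\mathbb R$,
$$\big|I_S(v,t)-|S|\bar\Phi(t)\big|\lesssim1+\big(|S|\bar\Phi(t)\big)^{1/2}. \tag{4.1}$$
This follows from the relative Vapnik–Chervonenkis inequalities [4, Theorem 5.1]. For at most $n$ i.i.d. points in $\mathbb R^d$ and $y\ge1$, they give probability at least $1-2e^{-y}$ that every half-space count differs from its mean $a$ by at most $C(\sqrt{aD}+D)$, where $D=dL+y$. Take $y=L^2$. The bound (4.1) also holds for the count $I^0$ formed from all rows of $E^0$.

Suppose a small feature $f$ has size $j>n^{\zeta+\delta}$ and is not $\delta$-faint. Let $v$ be the direction of the projection of its loading on $(V^0)^\perp$. Then $\langle v,Y_i\rangle=\langle v,E^0_i\rangle$. By Proposition 3.2, this equals $\langle v,E_i\rangle+\tilde O(\eta)$ on $S_0$, and is at least $\langle v,E_i\rangle+\mu$ on $S_f$. Hence
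$$I^0(v,t)\ge I_{S_0}(v,t+\tilde O(\eta))+I_{S_f}(v,t-\mu).$$
Take $t=\min(2\mu,\sqrt{2L})$. We have $|S_0|\bar\Phi(t+\tilde O(\eta))=n\bar\Phi(t)(1+\tilde O(\eta))$, so (4.1) yields
$$j\,\bar\Phi(t-\mu)\lesssim1+(n\bar\Phi(t))^{1/2}.$$
In each of the cases $r\le1/4$ and $r>1/4$, this says $j\le n^{\zeta(r)+o(1)}$. The contradiction proves the claim.

Apply the claim with $\delta$ and with a smaller $\delta'$. Consider the states in $\mathcal E$ that satisfy the claim for $\delta'$ and contain a $\delta$-faint feature. Their mass is at most
$$\tilde O(b)\,n^{-c(\delta)}\exp\{\Lambda(n^{\zeta+\delta'})+n^{-c(\delta')}\}\le b\,n^{\theta(\zeta+\delta')-c(\delta)+o(1)} .$$
If $2\theta\delta'<c(\delta)$, then (2.5), used with $\delta'$, excludes them whp. ∎

### 4.2 An infinite sequence of phases

**Theorem 4.1.** *Assume a finite truth and $\alpha=0$.*

*(i) Let $m$ be fixed with $\gamma<\gamma_m$, or let $m=n^\beta$ with $0<\beta<\zeta$. The total variation distance between the posterior law of $(K_j)_{j\le m}$ and its prior law $\bigotimes_{j\le m}\mathrm{Poisson}(\lambda_j)$ tends to zero in probability.*

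*(ii) If $\gamma>\gamma_{m+1}$, then whp exactly $k$ features have size above $m$. Consequently, for $\gamma_{m+1}<\gamma<\gamma_m$,*
$$\Big\|\Pi(K-k\in\cdot\,|Y)-\mathrm{Poisson}\Big(\theta\sum_{j=1}^m\frac1j\Big)\Big\|_{TV}\to0\quad\text{in probability.}$$

*(iii) For every $\gamma$, the posterior of $K/\log n$ concentrates at $\theta\,\zeta(\gamma\kappa/2)$.*

*Proof.* Let $\mathcal E_\delta$ be the part of $\mathcal E$ with no small feature of size above $n^{\zeta+\delta}$. It contains $\xi$ whp, and $w(\mathcal E_\delta)\le b\,n^{\theta(\zeta+\delta)+o(1)}$. By (2.5),
$$\mathbb P(\xi\in B)\le n^{3\theta\delta}\,\Pi(B|\mathcal E_\delta)+o(1).$$
So it suffices to bound $\Pi(B|\mathcal E_\delta)$ by $n^{-c}$, with $c>0$ not depending on the small number $\delta$. Under $\Pi(\cdot|\mathcal E_\delta)$, the features of size at most $n^{\zeta+\delta}$ follow their prior, independently of the large features.

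(i) Let $B$ be the set of states whose $Y$ makes the law of $(K_j)_{j\le m}$ under $\Pi(\cdot|Y,\mathcal E_\delta)$ differ from the prior law by more than $D_m^{1/2}$. By (2.4), $\Pi(B|\mathcal E_\delta)\le2D_m^{1/2}$, and Lemma 2.3 applies. The conditioning on $\mathcal E_\delta$ can be removed because $\Pi(\mathcal E_\delta|Y)\to1$.

(ii) Let $j=m+1$, and choose $u\in(1,1+j\kappa)$ with $\gamma h(u)>j$. By a union bound, whp $|\sum_{i\in S}E_i^0|^2\le jud$ for all $S$ of size $j$. By (3.5), whp all such $S$ satisfy
$$\Big|P_{V^\perp}\sum_{i\in S}Y_i\Big|^2\le jud+1 .$$
Under $\Pi(\cdot|\mathcal E_\delta)$, condition on the scores and the large features. If a small feature has size at least $j$, choose $S$ within its support. The projected sum is centred Gaussian, with variance at least $j(1+j\kappa)$ in each of $d-k$ independent coordinates. The displayed inequality therefore has probability at most $n^{-c}$. This proves the first assertion. The second follows from (i) and $\lambda_j\to\theta/j$.

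(iii) Under $\Pi(\cdot|\mathcal E_\delta)$, $K-k$ is Poisson with mean $(\theta(\zeta+\delta)+o(1))L$. For $\theta\delta<\epsilon/2$, the event $|K-\theta\zeta L|>\epsilon L$ has probability at most $n^{-c(\epsilon)}$. ∎

**Remark 4.1.** When $A$ is observed, [12, Theorem 2.1] shows that the unobserved frequencies form a Poisson process with intensity $(1-p)^n\rho(p)$, and it gives the laws of the observed ones. Given $A$, the frequencies are independent of $Y$. For Bernoulli scores and $\gamma_{m+1}<\gamma<\gamma_m$, that result therefore combines with Theorem 4.1. Apart from those of the $k$ large features, the posterior frequencies are asymptotically Poisson with intensity
$$\Pr\{\mathrm{Bin}(n,p)\le m\}\,\rho(p).$$
The noiseless formula is the case $m=0$.

## 5 Data from the buffet itself

Now suppose that the scores are Bernoulli, $\alpha=0$, and the true state has law $\Pi$. The true number of features $K^0$ grows like $\theta\log n$ and may exceed $d$. Let $K^0_{>m}$ count the true features of size above $m$, and put $\gamma_0=\infty$.

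**Theorem 5.1.**

*(i) If $m\ge0$ and $\gamma_{m+1}<\gamma<\gamma_m$, then the posterior law of $K-K^0_{>m}$ tends to $\mathrm{Poisson}(\theta\sum_{j=1}^m1/j)$ in total variation, in probability. In particular, $\Pi(K=K^0|Y)\to1$ in probability for $\gamma>\gamma_1$.*

*(ii) If $\gamma>\max(\gamma_1,8/\kappa)$, then $\Pi(A=A^0|Y)\to1$ in probability.*

*(iii) If $\gamma<\gamma_1$, no estimator equals $K^0$ with probability tending to one. If $\gamma<\max(\gamma_1,8/\kappa)$, no estimator equals $A^0$ with probability tending to one.*

The constant $8$ is familiar from exact clustering in Gaussian mixtures; see [15]. The condition involving $\gamma_1$ reflects the unknown number of features, and it is the stronger one when $\kappa$ is small.

The truth and a posterior draw are two states with law $\Pi$ and the same $Y$. This observation is often called the Nishimori identity. We show that any two typical states $\xi,\xi'$ with the same $Y$ must agree to the required extent. Put $j=m+1$ and assume $\gamma>\gamma_j$, so that $\gamma\kappa>2$.

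### 5.1 Typical states

The *weight* of a row is its number of features. Whp $K\le CL$ and every weight is at most $2L/\log L$. Call a set $F$ of features *short* if $|F|\le L/\sqrt{\log L}$, and let $U_F$ be the span of its loadings. The number of short sets is at most a deterministic $Q=n^{o(1)}$, which we take to exceed $L^4$. Put
$$\epsilon_n=4\sqrt{\log Q/L}\to0,\qquad W=\epsilon_n^{-1/4}.$$

A *class* is a maximal set of rows with the same score vector. Its *centre* is their common value of $A_i\Omega$. There are at most $Q$ classes. A feature is *rare* if its size is at most $Q^3$. The set $T$ of rows with a rare feature has at most $n^{o(1)}$ elements.

Whp the following hold, with uniform error terms.

**(T1)** $|z\Omega|^2=(\kappa+o(1))d|z|^2$ for all $z$ supported on a short set.

**(T2)** $|E_i|=O(\sqrt L)$ and $|P_{U_F}E_i|^2\le(2+o(1))L$, for all $i$ and all short $F$.

**(T3)** If $S$ is a nonempty subset of a class $D$, the average of $E_i$ over $S$ has norm at most $\sqrt{2\log(e|D|/|S|)}+C\sqrt{L/|S|}$. The first term may be omitted if $S=D$.

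**(T4)** Rare features have disjoint supports. Let rows $i,i'$ have rare features $f,f'$. Let $F$ be short and contain all other features of these rows, but neither $f$ nor $f'$. Then
$$\langle P_{U_F^\perp}Y_i,P_{U_F^\perp}Y_{i'}\rangle=\big(1_{\{i=i'\}}+\kappa1_{\{f=f'\}}+o(1)\big)d .$$

**(T5)** Let $F$ be short, and let $S_1\subsetneq S$ with $|S|=j$ and $S_1\subset T$. Suppose that all features of the rows in $S\setminus S_1$ belong to $F$. Then $\ell_S/\ell_{S_1}\le n^{j-|S_1|+o(1)}$, where (2.2) is computed in the space $U_F^\perp$.

**(T6)** Every feature that is not rare is alone in at least $Q^2$ rows. Every feature of size at least $j$ occurs in $j$ rows that each have fewer than $W$ other features.

Property (T1) follows from a union bound and Gaussian singular value concentration [8]. The singular values of an $s\times d$ standard Gaussian matrix lie within $\sqrt s+t$ of $\sqrt d$, except with probability $2e^{-t^2/2}$. Properties (T2) and (T3) follow from Gaussian concentration. The unions are over $nQ$ choices in (T2), and over $\binom{|D|}{|S|}$ choices for each class and size in (T3).

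In (T4), the probability of an overlap is $O(L^2Q^6/n)$. The inner products require a union bound over only $n^{o(1)}$ choices. In (T5), the projected rows of $S\setminus S_1$ are standard Gaussian given the features and the rows of $S_1$, so the ratio has mean one. Apply Markov's inequality to the $n^{j-|S_1|+o(1)}$ choices.

For (T6), condition on all frequencies and on the column in question. Its rows are independently free of other features with probability at least $\prod(1-p)$, which is almost surely positive and does not depend on $n$. This gives the first statement. Whp $\sum p\le\sqrt W$. On this event, each row has $W$ or more other features with probability at most $W^{-1/2}$. The expected number of exceptions to the second statement is thus at most
$$\sum_{t\ge j}\lambda_t\,t^j\,W^{-(t-j+1)/2}\to0 .$$

### 5.2 Proof of Theorem 5.1

*Step 1: pairing the frequent features.* Let $D$ be a class of either state with $|D|\ge Q^2$. Let $D'$ be the class of the other state that has the largest intersection with $D$. The intersection has at least $|D|/Q\ge Q$ rows. Averaging $Y_i$ over it and applying (T3) in both states, we find that the two centres are at distance at most
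$$\sqrt{2\log_+(|D'|/|D|)}+\epsilon_n\sqrt L. \tag{5.1}$$

We claim that the distance is at most $\epsilon_n\sqrt L$. Use downward induction on $|D|$, in both states at once. If $|D'|\le|D|$, the claim is (5.1). Otherwise, by induction, the centre of $D'$ is within $\epsilon_n\sqrt L$ of the centre of a class $D''$ of the first state. The centres of $D$ and $D''$ are then within $(\sqrt2+2\epsilon_n)\sqrt L$. By (T1), distinct centres are at least $\sqrt{(\gamma\kappa-o(1))L}$ apart. Since $\gamma\kappa>2$, we get $D''=D$, which proves the claim.

Pair a feature of $\xi$ with one of $\xi'$ if their loadings are within $\epsilon_n\sqrt L$ and each is alone in at least $Q$ rows. By (T1), this is a partial matching. If $f$ is not rare, apply the claim to the class in which $f$ is alone. By (T1), the class $D'$ has weight one, so $f$ is paired. Thus all unpaired features are rare, and all paired features have size above $m$.

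*Step 2: matching the remaining features.* Consider a set of at most $\max(j,2)$ rows, and take all pairs having a member present in one of these rows. Let $F$ and $F'$ be the two halves of this collection. Both are short. Call the rows *tame* if the distances between the paired loadings sum to at most $\sqrt{\epsilon_nL}$.

Rows of weight $O(W)$ in one state are tame, because (T1) and (T2) show that their weights in the other state are also $O(W)$. For tame rows,
$$P_{U_F^\perp}Y_i=P_{U_{F'}^\perp}Y_i+o(\sqrt L). \tag{5.2}$$
Indeed, the paired part of $Y_i$ in $\xi$ lies in $U_F$ and within $o(\sqrt L)$ of $U_{F'}$. The remainder has norm $O(\sqrt L)$, and $\|P_{U_F}-P_{U_{F'}}\|=o(1)$ by (T1).

Let $S$ be a tame set of $j$ rows sharing an unpaired feature of $\xi$. By (T4) and (5.2), the projected rows have Gram matrix $(I+\kappa\mathbf 1\mathbf 1^T+o(1))d$ in both states. Let $S_1$ consist of the rows of $S$ with an unpaired feature of $\xi'$, and let $s=|S_1|$. If $s<j$, then (2.2) and (T5) for $\xi'$ give
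$$\gamma\{h(1+j\kappa)-h(1+s\kappa)\}\le j-s .$$
By convexity, $h(1+s\kappa)\le(s/j)h(1+j\kappa)$. The left side is therefore at least $(j-s)\gamma/\gamma_j$, a contradiction. So $S_1=S$. By (T4) for $\xi'$, the rows of $S$ share a single unpaired feature of $\xi'$.

For each unpaired feature of $\xi$ of size at least $j$, choose $S$ from (T6). This assigns to it an unpaired feature of $\xi'$ of size at least $j$. The assignment is injective. Otherwise, take one chosen row from each of two features with the same image. By (T4), their projected inner product would be $o(d)$ in $\xi$ and $(\kappa+o(1))d$ in $\xi'$, contrary to (5.2).

By symmetry, the two states have equally many features of size above $m$. Together with (2.4) and Lemma 2.3, this proves (i).

*Step 3: recovering the matrix.* Let $j=1$ and $\gamma\kappa>8$. By Step 2, a tame row has an unpaired feature in one state exactly when it has one in the other.

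For a tame row, (5.2) also gives $P_{U_F}Y_i=P_{U_{F'}}Y_i+o(\sqrt L)$. Unpaired loadings contribute $o(\sqrt L)$ to these projections, by (T1). Let $z$ be the difference between the two vectors of paired scores. Then (T2) gives $|z\Omega|^2\le(8+o(1))L$, and (T1) forces $z=0$.

Rows of weight one are tame. So for each pair, the two classes in which its members are alone coincide. Averaging over this class and using (T3) shows that the two loadings differ by $O(\sqrt{L/Q})$. There are $O(L)$ pairs and $Q\ge L^4$. Hence *every* set of one or two rows is tame.

It follows that all paired columns agree, and that the same rows carry unpaired features in both states. By (T4) and (5.2), two such rows share their unpaired feature in one state exactly when they do in the other. This proves (ii).

*Step 4: impossibility.* Let $\gamma<\gamma_1$. By (2.4), given $Y$ and all features of size above one, the number of features of size one is asymptotically $\mathrm{Poisson}(\theta)$. So neither $K^0$ nor $A^0$ can be estimated consistently.

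Let $\gamma\kappa<8$. Reveal all frequencies, all loadings, and all columns except that of the feature $(p,\omega)$ with the largest frequency. Let $R$ be $Y$ minus the revealed contributions. The entries of the hidden column are conditionally independent, with log odds
$$\log\frac p{1-p}+\langle\omega,R_i\rangle-\frac{|\omega|^2}2 .$$
Whp $|\omega|^2\sim\kappa d$. Given $(p,\omega)$, each log odds then lies in $[-1,1]$ independently, with probability $n^{-\gamma\kappa/8+o(1)}$. The number of such rows tends to infinity, so the largest conditional probability of any column tends to zero. Knowing $A^0$ would determine this column. This proves (iii). ∎

## 6 Consequences for modelling and open problems

The threshold $\gamma_c$ depends only on the loading variance $\kappa$ and the power-law index $\alpha$. Changing the mass parameter, or replacing Bernoulli scores by Poisson or negative binomial ones, does not move it. A heavier power law raises it. At fixed $d$, collecting more individuals lowers $\gamma$ and admits larger spurious features.

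For the original IBP with $\kappa=1$ and a finite truth, the phases are as follows.

| $\gamma=\lim d/\log n$ | Posterior of $K-k$ |
|---|---|
| above $\gamma_1\approx6.52$ | $0$ |
| between $\gamma_2\approx4.44$ and $\gamma_1$ | $\mathrm{Poisson}(\theta)$ |
| between $\gamma_3\approx3.72$ and $\gamma_2$ | $\mathrm{Poisson}(3\theta/2)$ |
| between $\gamma_{m+1}$ and $\gamma_m$, where $\gamma_m\downarrow2$ | $\mathrm{Poisson}(\theta\sum_{j\le m}1/j)$ |
| between $1/2$ and $2$ | $\sim\theta(1-\sqrt{\gamma/2})^2\log n$ |
| below $1/2$ | $\sim\frac12\theta(1-\gamma)\log n$ |

Theorem 4.1 also calibrates the practice, followed in [7], of discarding features shared by few individuals. Counting only features of size above $m$ is consistent for $\gamma>\gamma_{m+1}$ and inconsistent for $\gamma<\gamma_{m+1}$. For $\gamma<2/\kappa$ no fixed cutoff works, and the right cutoff is $n^{\zeta+o(1)}$.

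We have not determined the limit laws at the critical values of $\gamma$, nor treated hyperpriors or continuous scores. The analogue of Theorem 5.1 for power-law data also remains open. There the number of true features is exponential in $d$, and the separation property (T1) fails.
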